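\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand\R{{\mathbb R}}
\newcommand\e{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\renewcommand\theassumption{A\arabic{assumption}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Linear weights and absence of embedded eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koch and Tataru proved that a Schr\"odinger operator with a potential in
$L^{\frac{n+1}2}(\R^n)$, $n\ge2$, has no positive eigenvalues, even in the
presence of a $C^2$ long range potential. We give a short self-contained
proof of their theorem in its general form. Their parametrix for
principally normal operators is replaced by a one dimensional
Littlewood-Paley decomposition and a kernel bound for a unitary
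Schr\"odinger group. A single limit replaces the three usual steps of the
uniqueness argument.
\end{abstract}

\maketitle

\section{Introduction}

Consider the operator $-\Delta-W$ in $\R^n$, $n\ge 2$. Kato \cite{Ka}
showed that it has no positive eigenvalues if $W$ is a bounded potential of
size $o(|x|^{-1})$. By the example of von Neumann and Wigner \cite{NW}, the
bound $O(|x|^{-1})$ is not enough. Ionescu and Jerison \cite{IJ} replaced
pointwise decay by integrability conditions such as $W\in L^{\frac n2}$,
$n\ge3$, and found counterexamples in $L^q$ for every $q>\frac{n+1}2$. The
endpoint $q=\frac{n+1}2$ was reached by Koch and Tataru \cite{KT}. Our
purpose is to give a simpler proof of their theorem.

The theorem concerns the equation
\begin{equation}\label{eq}
Lu=Wu,\qquad L=-\Delta-V,
\end{equation}
where the eigenvalue is a part of the long range potential $V$.

\begin{assumption}[The long range potential]\label{A1}
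The function $V\in C^2(\R^n)$ is real,
$|\nabla^jV|\lesssim\langle x\rangle^{-j}$ for $j=0,1,2$, and
\[
\liminf_{|x|\to\infty}V>0,\qquad
\tau_0:=-\liminf_{|x|\to\infty}\frac{x\cdot\nabla V}{4V}<\frac12 .
\]
\end{assumption}

Throughout the paper we put
\[
p=\frac{2(n+1)}{n-1},\qquad p'=\frac{2(n+1)}{n+3},\qquad s=\frac1{n+1}.
\]
We write $Y=W^{s,p}$, with norm $\|\langle D\rangle^sw\|_{L^p}$, and
$Y'=W^{-s,p'}$ for its dual. Since $s-\frac np=1-\frac n2$, Sobolev's
inequality gives
\[
H^1\subset Y\subset L^p,\qquad L^{p'}\subset Y'\subset H^{-1}.
\]

\begin{definition}
A distribution $W$ belongs to $X$ if
\[
\|W\|_X=\sup\{\|Ww\|_{Y'}:\ w\in C_0^\infty,\ \|w\|_Y\le1\}<\infty ,
\]
and to $X_{loc}$ if $\chi W\in X$ for all $\chi\in C_0^\infty$.
\end{definition}

By density, $Wu\in Y'_{loc}$ is defined for $W\in X_{loc}$ and
$u\in H^1_{loc}$. For $n\ge3$ this is the space $X$ of \cite{KT}. For $n=2$
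it contains the space used there, which is defined with some $s<\frac13$.

\begin{assumption}[The short range potential]\label{A2}
We have $W\in X_{loc}$ and $W=W_1+W_2$, where
\[
\limsup_{j\to\infty}\|1_{\{2^j\le|x|\le2^{j+1}\}}W_1\|_X<\delta,\qquad
\limsup_{|x|\to\infty}|x||W_2(x)|<\delta .
\]
\end{assumption}

The condition on $W_1$ is used only through the following consequence,
which involves no sharp cutoffs: for all large $R$,
\begin{equation}\label{far}
\|W_1w\|_{Y'}\le2\delta\|w\|_Y,\qquad w\in C_0^\infty(\{R<|x|<2R\}).
\end{equation}

\begin{theorem}[Koch and Tataru]\label{main}
Let $V$ satisfy \ref{A1} and let $\tau_1>\tau_0$. There is
$\delta=\delta(n,V,\tau_1)>0$ with the following property. If $W$ satisfies
\ref{A2}, and if $u\in H^1_{loc}(\R^n)$ is a solution of \eqref{eq} with
$\langle x\rangle^{\tau_1-\frac12}u\in L^2$, then $u\equiv0$.
\end{theorem}

H\"older's inequality gives $L^{\frac{n+1}2}\subset X$. Taking for $V$ a
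positive constant, we see that $-\Delta-W$ has no positive eigenvalues when
$W\in L^{\frac{n+1}2}$.

In the arXiv version of \cite{KT} the weight in the theorem is printed as
$(1+|x|^2)^{\tau_1-\frac12}$, while the proof uses the weight stated above.
The former is a misprint: for $n=3$, $V=1$, $W=0$ and $0<\tau_1<\frac14$ it
would admit the solution $\sin|x|/|x|$.

The proof in \cite{KT} combines a global $L^2$ Carleman estimate with local
$L^p$ estimates, and we keep this plan. The local estimates are the hard
part. They are deduced there from the parametrix for principally normal
pseudodifferential operators with $C^2$ coefficients, which is constructed
in the long paper \cite{KT05}. We know of no other proof of
Theorem~\ref{main}. The argument below differs in three ways.

\begin{enumerate}
\item On each ball of a suitable covering we replace the exponent of the
weight by a linear function. The skewadjoint part of the conjugated
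operator is then a constant vector field, whose Littlewood-Paley
projections commute with $V$ up to admissible errors. This reduces the
local estimate to the selfadjoint case.
\item The selfadjoint estimate is obtained from the exact Schr\"odinger
group, by Gronwall's inequality and interpolation. No pseudodifferential
calculus is needed.
\item We use a one parameter family of weights, each comparable to
$|x|^{\tau_1-\frac12}$ at infinity. The $L^2$ estimate comes from one
identity. Letting the parameter tend to infinity gives $u=0$ directly,
without separate proofs of rapid decay, compact support and unique
continuation.
\end{enumerate}

The ingredients have a history. The Littlewood-Paley decomposition in the
direction of a linear weight is due to Kenig, Ruiz and Sogge \cite{KRS},
and their reduction to resolvent bounds is used on product manifolds in
\cite{DKS}. In those settings the selfadjoint and skewadjoint parts commute
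exactly. Mitsis \cite{M} obtains estimates with convex weights from
\cite{KRS} by local linearization. The selfadjoint estimate,
Lemma~\ref{sa}, is not new: more general bounds are proved with wave
packets in \cite{KT05} and, from $L^2$ to $L^p$, by Smith \cite{Sm}. Our
proof borrows their regularization of the coefficients and their use of
packets. It combines these with the classical propagation of coherent
states \cite{He} and with Stein's interpolation argument for the
restriction theorem \cite{St}. The radial energy in the $L^2$ estimate goes
back to \cite{Ka}, and is used with Carleman weights in \cite{CV,D}. None
of these results is assumed here. Apart from basic facts on Sobolev spaces,
we use only the Littlewood-Paley and Khintchine inequalities and Stein's
interpolation theorem.

Section~\ref{s2} states the Carleman estimate and derives
Theorem~\ref{main} from it. The $L^2$ estimate is proved in
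Section~\ref{s3} and the local estimate in Section~\ref{s4}. They are
combined in Section~\ref{s5}. The appendix shows that potentials in
$X_{loc}$ are small on small balls. We do not treat the extensions to
gradient potentials and variable metrics which are outlined at the end of
\cite{KT}.

\section{The Carleman estimate and embedded eigenvalues}\label{s2}

We have $\tau_0\ge0$, since otherwise $V$ would be unbounded. Decreasing
$\tau_1$ weakens the hypothesis on $u$, so we may assume that
$\tau_1<\frac12$. Put $\theta=\frac12(\tau_0+\tau_1)$ and $r=|x|$. By
\ref{A1} there are $c_0,R_0>0$ such that
\begin{equation}\label{virial}
V\ge c_0,\qquad 4\theta V+r\partial_rV\ge c_0\qquad\text{for } r\ge R_0 .
\end{equation}
Fix any $r_0>0$, and let $\Omega=\{r>r_0\}$ and $\Omega_0=\{r_0<r<2r_0\}$.
The parameter $\tau$ below is large, depending on $r_0$. Implicit constants
depend only on $n$, $V$ and $\tau_1$, and not on $r_0$ or $\tau$.

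Our weight is $e^h$, where
\[
h=\Big(\tau_1-\frac12\Big)\ln r+\int_0^rk(t)\,dt,\qquad
k(r)=\frac{\tau r^{-\theta}}{1+\e r},\qquad \e=\tau^{-2/\theta}.
\]
With it we associate a frequency and a length,
\[
\mu=1+k,\qquad \ell=r(1+rk)^{-\frac12}.
\]
These functions have the following properties.

(a) $|k^{(j)}|\lesssim r^{-j}k$ for $j=1,2$. In particular $k$, $\mu$ and
$\ell$ vary by at most a bounded factor on each interval $[r,2r]$.

(b) As $\tau\to\infty$, we have $k\to\infty$ and $\ell\to0$ uniformly on
compact subsets of $(0,\infty)$. Hence $\inf_{r\ge r_0/2}\mu r\to\infty$.

(c) For $r\ge r_0/2$ and large $\tau$,
\begin{equation}\label{scales}
\mu^{-1}\le\ell\le r,\qquad |\nabla h|\le\mu,\qquad
|\nabla^2h|+r^{-1}|\nabla h|\lesssim\ell^{-2}.
\end{equation}
This follows from (a) and (b), because
$\ell^{-2}=kr^{-1}+r^{-2}$.

By (a) and $\ell\le r$, the Whitney construction gives balls
$B_\nu=B(x_\nu,\ell_\nu/4)$ with $x_\nu\in\Omega$ and with bounded overlap,
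and real functions $\chi_\nu\in C_0^\infty(B_\nu)$ such that
\[
\sum_\nu\chi_\nu^2=1\ \text{ in }\Omega,\qquad
|\nabla^j\chi_\nu|\lesssim\ell_\nu^{-j},\quad j\le2 .
\]
Here $r_\nu,\mu_\nu,\ell_\nu$ are the values of $r,\mu,\ell$ at $x_\nu$.
Let $h_\nu$ be the first order Taylor polynomial of $h$ at $x_\nu$. By
\eqref{scales} we have $|h-h_\nu|\lesssim1$ in $B_\nu$. We define the local
weights
\[
\omega_\nu=(\ell_\nu\mu_\nu)^{\frac12}e^{h_\nu}\chi_\nu .
\]

\begin{proposition}\label{carleman}
Let $V$ satisfy \ref{A1} and let $\tau$ be large. Suppose that
$v\in H^1_{loc}(\R^n)$ and $Lv=f_1+f_2$, with $f_1\in L^2_{loc}$ and
$f_2\in Y'_{loc}$.

A) For every $\nu$,
\begin{equation}\label{cA}
\|\omega_\nu v\|_Y\lesssim\|\mu e^hv\|_{L^2(B_\nu)}
+\|\ell e^hf_1\|_{L^2(B_\nu)}+\|\omega_\nu f_2\|_{Y'} .
\end{equation}

B) If $\mu e^hv\in L^2(\Omega)$, then
\begin{equation}\label{cB}
\begin{split}
\|\mu e^hv\|_{L^2(\Omega)}\lesssim{}&\|\mu e^hv\|_{L^2(\Omega_0)}
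+\|\ell e^hf_1\|_{L^2(\Omega)}\\
&+\Big(\sum_\nu\|\omega_\nu f_2\|_{Y'}^2\Big)^{\frac12}.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Replace $W_2$ by its restriction to the exterior of a large ball, and $W_1$
by $W-W_2$. Then $W_2$ is bounded, $|W_2|\le\delta/r$ everywhere,
$W_1\in X_{loc}$, and \eqref{far} still holds. For large $\tau$ and all
$\nu$ we have
\begin{equation}\label{smallW}
\|\omega_\nu W_1u\|_{Y'}\le2\delta\|\omega_\nu u\|_Y<\infty .
\end{equation}
Indeed, $\omega_\nu u$ is a limit in $H^1$ of functions in
$C_0^\infty(B_\nu)$. If $x_\nu$ lies outside a fixed compact set we use
\eqref{far}. The radii of the other balls tend to $0$ by (b), so for them
we use Lemma~\ref{small} in the appendix.

Since $k$ is integrable and tends to $0$ at infinity, the hypothesis on $u$
shows that
\[
N=\|\mu e^hu\|_{L^2(r>r_0/2)}<\infty .
\]
We apply Proposition~\ref{carleman} with $v=u$, $f_1=W_2u$ and $f_2=W_1u$.
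Note that $\ell|f_1|\le\delta\mu|u|$. If $\delta$ is small, then \eqref{cA}
and \eqref{smallW} give
$\|\omega_\nu u\|_Y\lesssim\|\mu e^hu\|_{L^2(B_\nu)}$. Hence the last two
terms in \eqref{cB} are $O(\delta N)$. Absorbing them, we obtain
\[
\|\mu e^hu\|_{L^2(r>r_0/2)}\lesssim\|\mu e^hu\|_{L^2(r_0/2<r<2r_0)} .
\]
The choice of $\delta$ has depended only on $n$, $V$ and $\tau_1$. With
$c,C>0$ independent of $\tau$, we have $\int_{2r_0}^{3r_0}k\ge c\tau$, and
$1\le\mu\le C\tau$ for $r>r_0/2$. Therefore
\[
\|r^{\tau_1-\frac12}u\|_{L^2(r>3r_0)}\lesssim C\tau e^{-c\tau}
\|r^{\tau_1-\frac12}u\|_{L^2(r_0/2<r<2r_0)} .
\]
As $\tau\to\infty$ this shows that $u=0$ for $r>3r_0$. Since $r_0$ was
arbitrary, $u\equiv0$.
\end{proof}

\section{The $L^2$ Carleman estimate}\label{s3}

\begin{proposition}\label{l2}
Let $V$ satisfy \ref{A1} and let $\tau$ be large. If $v$ is a function on
$\Omega$ such that $\mu e^hv$ and $\ell e^hLv$ belong to $L^2(\Omega)$,
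then
\[
\|\mu e^hv\|_{L^2(\Omega)}\lesssim\|\mu e^hv\|_{L^2(\Omega_0)}
+\|\ell e^hLv\|_{L^2(\Omega)} .
\]
\end{proposition}

\begin{proof}
Assume first that $v\in C_0^\infty(\Omega)$. Put
\[
\phi=h+\Big(\frac12-2\theta\Big)\ln r,\qquad
w=r^{\frac{n-1}2}e^\phi v,\qquad g=-r^{\frac{n-1}2}e^\phi Lv .
\]
We use polar coordinates, with primes for $r$ derivatives and $\mathbb S$
for the unit sphere. Then
\[
g=w''-2\phi'w'+r^{-2}\Delta_{\mathbb S}w+qw,
\]
where $q=V+\phi'^2-\phi''-\frac{(n-1)(n-3)}{4r^2}$. The energy
\[
E(r)=\int_{\mathbb S}|w'|^2-r^{-2}|\nabla_{\mathbb S}w|^2+q|w|^2
\]
satisfies
\begin{equation}\label{energy}
\begin{split}
(r^{4\theta}E)'=r^{4\theta-1}\int_{\mathbb S}\Big[&4(\theta+r\phi')|w'|^2
+(2-4\theta)r^{-2}|\nabla_{\mathbb S}w|^2\\
&+(4\theta q+rq')|w|^2+2r\Re(g\bar w')\Big].
\end{split}
\end{equation}
Here $2-4\theta>0$ and
$\theta+r\phi'=\tau_1-\theta+rk\approx r^2\ell^{-2}$. Moreover
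\[
4\theta q+rq'=(4\theta V+rV')+2\theta k^2-2k^2\frac{\e r}{1+\e r}
+O\Big(\frac kr+\frac1{r^2}\Big).
\]
The sum of the first two terms is $\gtrsim\mu^2$. This follows from
\eqref{virial} if $r\ge R_0$, and from (b) if $r\le R_0$. The third term
has size at most $2k^2(\e r)^{2\theta}\le2\tau^{-2}$. By (b) the last one
is $o(\mu^2)$ as $\tau\to\infty$, uniformly in $\Omega$. Thus
$4\theta q+rq'\gtrsim\mu^2$.

We integrate \eqref{energy} in $r$, write
$r|g||w'|=\ell|g|\cdot r\ell^{-1}|w'|$, and use the Cauchy-Schwarz
inequality. Since $r^{4\theta-1}e^{2\phi}=e^{2h}$, the result is
\begin{equation}\label{l2c}
\|\mu e^hv\|_{L^2}\lesssim\|\ell e^hLv\|_{L^2}.
\end{equation}

In the general case $v\in H^2_{loc}(\Omega)$. By density we may apply
\eqref{l2c} to $\chi v$, where $\chi$ is a radial cutoff which rises from
$0$ to $1$ on $[\frac43r_0,\frac53r_0]$ and returns to $0$ on
$[\frac43R,\frac53R]$. On these two shells
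$\ell|[L,\chi]v|\lesssim|\nabla v|+\mu|v|$. We cover them with boundedly
overlapping balls $B$ of radius comparable to $\mu^{-1}\ll r$, and use the
interior estimate
\[
\|\nabla v\|_{L^2(B)}\lesssim\|\mu v\|_{L^2(2B)}+\|\mu^{-1}Lv\|_{L^2(2B)} .
\]
By \eqref{scales}, $e^h$ varies by a bounded factor on $2B$ and
$\mu^{-1}\le\ell$. Hence
\[
\|\ell e^h[L,\chi]v\|_{L^2}\lesssim
\|\mu e^hv\|_{L^2(\Omega_0\cup\{R<r<2R\})}+\|\ell e^hLv\|_{L^2(\Omega)} .
\]
It remains to let $R\to\infty$.
\end{proof}

\section{A dispersive estimate with linear weights}\label{s4}

In this section $\ell$ is a positive number and $H=-\Delta-U$, where
$U\in C^2(\R^n)$ is real and
\begin{equation}\label{U}
M^{-1}\le U\le M,\qquad|\nabla U|\le M\ell^{-1},\qquad
|\nabla^2U|\le M\ell^{-2}.
\end{equation}

\begin{theorem}\label{loc}
Let $\ell\ge1$ and assume \eqref{U}. Let $a\in\R^n$ satisfy
\begin{equation}\label{aU}
|a|\le1,\qquad|a\cdot\nabla U|\le M\ell^{-2}.
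\end{equation}
If $w\in H^1$ and $(H+2a\cdot\nabla)w=f_1+f_2$, then
\begin{equation}\label{locest}
\|w\|_Y\lesssim\ell^{-\frac12}\|w\|_{L^2}+\ell^{\frac12}\|f_1\|_{H^{-1}}
+\|f_2\|_{Y'},
\end{equation}
with a constant depending only on $n$ and $M$.
\end{theorem}

We prove a kernel bound, then the case $a=0$ at low frequency, and then the
theorem. We fix $\beta\in C_0^\infty(\R)$, supported in $[\frac12,2]$, with
$\sum_{j\in\mathbb Z}\beta(2^{-j}t)=1$ for $t>0$.

\begin{lemma}\label{kernel}
Let $A=-\Delta-Q$, where $Q$ is real, smooth and bounded. Suppose that
$Q(0)=\kappa^2$ with $\kappa\ge\kappa_0>0$, and that
\[
|\nabla Q|\le c\kappa,\qquad|\nabla^2Q|\le c,\qquad
|\partial^\alpha Q|\le C_\alpha\quad(|\alpha|\ge3),
\]
where $c=c(n)$ is small. Let $\psi\in C_0^\infty(\R)$ be supported in
$[\frac12,2]$, and let $K$ be the kernel of
$\hat\psi(A)=\int\psi(t)e^{-itA}dt$. Then
\[
|K(x,0)|\lesssim\kappa^{-1}1_{\{\kappa/4\le|x|\le10\kappa\}}+\kappa^{-3}.
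\]
The constant depends only on $n$, $\kappa_0$, the $C_\alpha$, and bounds
for $\psi$ and its derivatives.
\end{lemma}

\begin{proof}
The operator $\hat\psi(A)$ maps $H^{-N}$ to $H^N$ for every $N$. For
$g\in\mathcal S$ and $\eta\in\R^n$ put
\[
K_\eta[\psi,g]=\hat\psi(A)(e^{i\eta\cdot x}g).
\]
If $g(0)=1$, then $(2\pi)^{-n}\int e^{i\eta\cdot x}g\,d\eta$ converges
absolutely in $H^{-n-1}$ to the Dirac mass at $0$. Hence
\begin{equation}\label{packets}
K(\cdot,0)=(2\pi)^{-n}\int K_\eta[\psi,g]\,d\eta .
\end{equation}
The bounds below are uniform for $\psi$ and $g$ in bounded sets.

{\bf (i) Localization in space.} Let $x_\eta(t)$ solve
$\ddot x=2\nabla Q(x)$ with $x(0)=0$ and $\dot x(0)=2\eta$. Put
$\xi=\frac12\dot x_\eta$ and
$\varphi(t)=\int_0^t(|\xi|^2+Q(x_\eta))\,dt'$, and define $g_t$ by
\[
e^{-itA}(e^{i\eta\cdot x}g)\,(x_\eta(t)+z)
=e^{i\varphi(t)+i\xi(t)\cdot z}g_t(z).
\]
Then $g_0=g$ and $i\partial_tg_t=(-\Delta-Q_t)g_t$, where
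\[
Q_t(z)=Q(x_\eta(t)+z)-Q(x_\eta(t))-z\cdot\nabla Q(x_\eta(t)).
\]
We have $|\nabla Q_t|\lesssim|z|$, and the higher derivatives of $Q_t$ are
uniformly bounded. Consider the operators $z^\alpha\partial^{\alpha'}$ with
$|\alpha|+|\alpha'|\le N$. The commutator of any of them with
$-\Delta-Q_t$ is a combination of the same operators with bounded
coefficients. The $L^2$ energy estimate and Gronwall's inequality now show
that $g_t$ is bounded in $\mathcal S$, uniformly in $\eta$ and $0\le t\le2$.
So for every $N$,
\begin{equation}\label{space}
|K_\eta[\psi,g](x)|\lesssim\int_{1/2}^2\langle x-x_\eta(t)\rangle^{-N}dt .
\end{equation}

{\bf (ii) Localization in energy.} We have
\[
A(e^{i\eta\cdot x}g)=e^{i\eta\cdot x}\big((|\eta|^2-\kappa^2)g+\tilde g\big),
\quad \tilde g=-2i\eta\cdot\nabla g-\Delta g-(Q-Q(0))g,
\]
and $\tilde g/(|\eta|+\kappa)$ is bounded in $\mathcal S$. An integration
by parts in $t$ gives
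\[
(|\eta|-\kappa)K_\eta[\psi,g]
=-\frac{iK_\eta[\psi',g]+K_\eta[\psi,\tilde g]}{|\eta|+\kappa}.
\]
We iterate this identity and then use \eqref{space}. It follows that
\begin{equation}\label{both}
|K_\eta[\psi,g](x)|\lesssim\langle|\eta|-\kappa\rangle^{-N}
\int_{1/2}^2\langle x-x_\eta(t)\rangle^{-N}dt .
\end{equation}

{\bf (iii) Summation.} Take $N=n+3$ and write $\rho=|\eta|$. The region
$\rho\notin[\kappa/2,2\kappa]$ contributes $O(\kappa^{-3})$ to
\eqref{packets}. To treat the rest, put $y(t,\eta)=x_\eta(t)-2t\eta$. It
solves $\ddot y=2\nabla Q(2t\eta+y)$ with zero data. Thus for $t\le2$,
\[
|y|+|\partial_ty|\le Cc\kappa,\qquad|\partial_\eta y|\le Cc,\qquad C=C(n).
\]
If $c$ is small and $\kappa/2\le\rho\le2\kappa$, then the map
\[
\Phi_\rho(z)=x_{\rho z/|z|}(|z|)=2\rho z+y(|z|,\rho z/|z|),\qquad
\tfrac12\le|z|\le2,
\]
satisfies
\[
|\Phi_\rho(z)-\Phi_\rho(z')|\ge\frac\kappa2|z-z'|,\qquad
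\frac\kappa3\le|\Phi_\rho(z)|\le9\kappa .
\]
By \eqref{both}, the remaining part of \eqref{packets} is bounded by a
multiple of
\[
\kappa^{n-1}\int_{\kappa/2}^{2\kappa}\langle\rho-\kappa\rangle^{-N}
\int_{\frac12\le|z|\le2}\langle x-\Phi_\rho(z)\rangle^{-N}dz\,d\rho .
\]
The inner integral is $O(\kappa^{-n})$ by a change of variables. It is
$O(\kappa^{-N})$ unless $\kappa/4\le|x|\le10\kappa$.
\end{proof}

\begin{lemma}\label{sa}
Let $\ell>0$ and assume \eqref{U}. Suppose that $w\in L^2$ and
$Hw=f_1+f_2$, and that $\hat w$ and $\hat f_2$ are supported in a fixed
ball. Then
\begin{equation}\label{saest}
\|w\|_{L^p}\lesssim\ell^{-\frac12}\|w\|_{L^2}+\ell^{\frac12}\|f_1\|_{L^2}
+\|f_2\|_{L^{p'}},
\end{equation}
with a constant depending only on $n$, $M$ and the ball.
\end{lemma}

\begin{proof}
{\bf (i) Reductions.} Replacing $\ell$ by a small fixed multiple of itself,
we may assume that $\ell|\nabla U|$ and $\ell^2|\nabla^2U|$ are as small as
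we wish. We may also assume that $\ell\ge1$, since otherwise
\eqref{saest} follows from Bernstein's inequality. Next we convolve $U$
with an even nonnegative mollifier on the scale $\ell^{1/2}$. This changes
$U$ by $O(\ell^{-1})$, and the resulting error can be put into $f_1$. The
previous bounds on $U$ are preserved, and now also
\[
|\partial^\alpha U|\le C_\alpha\ell^{-1-\frac{|\alpha|}2},\qquad|\alpha|\ge2 .
\]

Fix a smooth convex function $\zeta$ on $[0,\infty)$ with $\zeta(0)=1$ and
$\zeta=0$ on $[1,\infty)$. Define
\[
G=i\int_0^\infty\zeta(t/\ell)e^{-itH}dt=\ell\gamma(\ell H),\qquad
\gamma(\lambda)=i\int_0^\infty\zeta(t)e^{-it\lambda}dt .
\]
Integration by parts gives
\begin{equation}\label{gamma1}
|\gamma(\lambda)|+|\lambda\gamma(\lambda)-1|\lesssim\langle\lambda\rangle^{-1},
\end{equation}
\begin{equation}\label{gamma2}
\Im\gamma(\lambda)=\int_0^\infty\zeta''(t)\frac{1-\cos t\lambda}{\lambda^2}\,dt
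\gtrsim\langle\lambda\rangle^{-2}.
\end{equation}
Let $S$ be a Fourier multiplier whose symbol is real, lies in $C_0^\infty$,
and equals $1$ on the given ball. We claim that
\begin{equation}\label{G}
\|SGS\|_{L^{p'}\to L^p}\lesssim1 .
\end{equation}

{\bf (ii) Proof of \eqref{G}.} For $j\ge1$ let
\[
G_j=i\int\beta(2^{-j}t)\zeta(t/\ell)e^{-itH}dt .
\]
The operator $G-\sum G_j$ involves only times $t\le2$, so it is bounded in
$L^2$. Its contribution to \eqref{G} is controlled by Bernstein's
inequality.

We have $G_j=0$ unless $T=2^j\le2\ell$. In that case Lemma~\ref{kernel}
applies, for each $y\in\R^n$, with
\[
Q(x)=TU(y+T^{\frac12}x),\qquad\kappa^2=TU(y)\approx T,\qquad
\psi(t)=\beta(t)\zeta(Tt/\ell).
\]
The kernel of $G_j$ is given by $G_j(y+T^{1/2}x,y)=iT^{1-n/2}K(x,0)$.
Therefore
\begin{equation}\label{Gj}
2^{j\frac{n-1}2}|G_j(x,y)|\lesssim1_{\{|x-y|\approx2^j\}}+2^{-j}.
\end{equation}

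On the other hand $G_j=2^jm_j(H)$, where
\[
m_j(\lambda)=i\int\beta(t)\zeta(2^jt/\ell)e^{-i2^jt\lambda}dt .
\]
With $\sigma=|\lambda|+\ell^{-1}$ we have
$|m_j-i\int\beta|\lesssim2^j\sigma$ and
$|m_j|\lesssim\langle2^j\sigma\rangle^{-1}$. Setting $m_0=0$, we obtain
\begin{equation}\label{mj}
\sum_{j\ge1}|m_j(\lambda)-m_{j-1}(\lambda)|\lesssim1,\qquad\lambda\in\R .
\end{equation}
Consider the finite sum
\[
\mathcal G(z)=(1-2^{z+1})\sum_{j\ge1}2^{jz}G_j
=\sum_{j\ge1}2^{j(z+1)}(m_j-m_{j-1})(H).
\]
It is uniformly bounded in $L^2$ for $\Re z=-1$ by \eqref{mj}, and from
$L^1$ to $L^\infty$ for $\Re z=\frac{n-1}2$ by \eqref{Gj}. Since
$\frac1p=\frac12(1-\frac2{n+1})$, Stein's interpolation theorem bounds
$\mathcal G(0)=-\sum G_j$ from $L^{p'}$ to $L^p$. This proves \eqref{G}.

{\bf (iii) Conclusion.} By \eqref{gamma2} and \eqref{G},
\begin{equation}\label{TT}
\ell\|\langle\ell H\rangle^{-1}Sf\|_{L^2}^2\lesssim
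\Im\langle GSf,Sf\rangle\lesssim\|f\|_{L^{p'}}^2 .
\end{equation}
The dual estimate gives
\begin{equation}\label{TTdual}
\|Sv\|_{L^p}\lesssim\ell^{-\frac12}\|v\|_{L^2}+\ell^{\frac12}\|Hv\|_{L^2}.
\end{equation}
Since $f_2=Sf_2$, it follows from \eqref{gamma1} and \eqref{TT} that
\[
\ell^{-\frac12}\|Gf_2\|_{L^2}+\ell^{\frac12}\|(1-HG)f_2\|_{L^2}
\lesssim\|f_2\|_{L^{p'}} .
\]
Put $v=w-Gf_2$. Then $Hv=f_1+(1-HG)f_2$ and $w=Sv+SGSf_2$. So
\eqref{saest} follows from \eqref{TTdual} and \eqref{G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{loc}]
Write $H+2a\cdot\nabla=H+i\Lambda$, where $\Lambda=-2ia\cdot\nabla$ is
selfadjoint. We shall use twice that the commutator of $U$ with a
translation by $y$ has norm at most $\|y\cdot\nabla U\|_{L^\infty}$ in
$L^2$.

{\bf (i) High frequencies.} Let $S$ be a Fourier multiplier whose symbol
lies in $C_0^\infty$ and equals $1$ for $|\xi|^2\le2M+1$. It is a
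convolution with a Schwartz function, so
$\|[U,S]\|_{L^2\to L^2}\lesssim\ell^{-1}$. The function $v=(1-S)w$
satisfies
\[
\tfrac12\|v\|_{H^1}^2\le\Re\langle(H+i\Lambda)v,v\rangle
=\Re\langle(1-S)(f_1+f_2)+[U,S]w,v\rangle .
\]
As $H^1\subset Y$ and $Y'\subset H^{-1}$, this bounds $\|v\|_Y$ by the
right side of \eqref{locest}. For the other part of $w$ we have
\[
(H+i\Lambda)Sw=(Sf_1-[U,S]w)+Sf_2 .
\]
At bounded frequencies the norms of $Y$, $H^{-1}$, $Y'$ are equivalent to
those of $L^p$, $L^2$, $L^{p'}$. It is therefore enough to prove
\eqref{saest} when $(H+i\Lambda)w=f_1+f_2$ and $\hat w$, $\hat f_2$ are
supported in a fixed ball.

{\bf (ii) Low frequencies.} Put $\ell_j=2^{-|j|}\ell$ for $j\in\mathbb Z$,
and
\[
P_{\pm j}=\beta(\pm\ell_j\Lambda)\quad(j\ge1),\qquad
P_0=1-\sum_{j\ne0}P_j .
\]
We apply the Littlewood-Paley inequality on lines parallel to $a$, and then
Minkowski's inequality. Since $p'<2<p$, this gives
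\begin{equation}\label{LP}
\|w\|_{L^p}^2\lesssim\sum_j\|P_jw\|_{L^p}^2,\qquad
\sum_j\|P_jf_2\|_{L^{p'}}^2\lesssim\|f_2\|_{L^{p'}}^2 .
\end{equation}
By rotation and scaling the constants do not depend on $a$ or $\ell$.

Each $P_j$ is an integral of translations by $2t\ell_ja$ against one of
three fixed Schwartz functions of $t$. So \eqref{aU} gives
$\|[U,P_j]\|_{L^2\to L^2}\lesssim\ell_j\ell^{-2}\le\ell^{-1}$. Hence
$w_j=P_jw$ solves
\[
(H+i\Lambda)w_j=g_j+P_jf_2,\qquad
\|g_j\|_{L^2}\lesssim\|f_1\|_{L^2}+\ell^{-1}\|w\|_{L^2}.
\]
The bounds \eqref{U} remain true with $\ell_j$ in place of $\ell$, and
$\|\Lambda w_j\|_{L^2}\lesssim\ell_j^{-1}\|w_j\|_{L^2}$. Thus
Lemma~\ref{sa}, used on the scale $\ell_j$, yields
\begin{equation}\label{wj}
\|w_j\|_{L^p}^2\lesssim\ell_j^{-1}\|w_j\|_{L^2}^2+\ell_j\|g_j\|_{L^2}^2
+\|P_jf_2\|_{L^{p'}}^2 .
\end{equation}
This is sufficient for $j=0$. If $j\ne0$, the symbol of $\Lambda$ has a
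fixed sign and size $\approx\ell_j^{-1}$ on the support of $\hat w_j$. We
pair the equation with $w_j$ and take imaginary parts to get
\[
\ell_j^{-1}\|w_j\|_{L^2}^2\lesssim\|g_j\|_{L^2}\|w_j\|_{L^2}
+\|P_jf_2\|_{L^{p'}}\|w_j\|_{L^p}.
\]
With Young's inequality, this removes the first term on the right of
\eqref{wj}:
\[
\|w_j\|_{L^p}^2\lesssim\ell_j\|g_j\|_{L^2}^2+\|P_jf_2\|_{L^{p'}}^2,
\qquad j\ne0 .
\]
We sum in $j$, using \eqref{LP} and $\sum\ell_j=3\ell$, and obtain
\eqref{saest}.
\end{proof}

\section{The $L^p$ Carleman estimate}\label{s5}

We now prove Proposition~\ref{carleman}.

\medskip
{\bf Part A.} We treat the weights $e^h$ and $e^{-h}$ together. Fix $\nu$
and put $b=\nabla h(x_\nu)$. Take $\chi\in C_0^\infty(B(0,\frac12))$ with
$0\le\chi\le1$ and $\chi=1$ in $B(0,\frac14)$, and set
\[
V_\nu(x)=V(x_\nu)+\chi\Big(\frac{x-x_\nu}{r_\nu}\Big)\big(V(x)-V(x_\nu)\big).
\]
Then $|\nabla^jV_\nu|\lesssim r_\nu^{-j}$ for $j\le2$, and in $B_\nu$ we
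have
\[
e^{\pm h_\nu}Le^{\mp h_\nu}=-\Delta-(V_\nu+|b|^2)\pm2b\cdot\nabla .
\]
By (b), $1+|b|\approx\mu_\nu$. It follows that
$V_\nu+|b|^2\approx\mu_\nu^2$ on $\R^n$, because $V_\nu\ge c_0$ if
$r_\nu\ge2R_0$, while $|b|$ is large otherwise. By \eqref{scales},
\[
|b\cdot\nabla V_\nu|\lesssim|b|r_\nu^{-1}\lesssim\ell_\nu^{-2}.
\]
Since $\mu_\nu\ge1$ and $\ell_\nu\le r_\nu$, the hypotheses of
Theorem~\ref{loc} hold with $M\lesssim1$ for
\[
U=\mu_\nu^{-2}\big(V_\nu(\cdot/\mu_\nu)+|b|^2\big),\qquad a=\pm b/\mu_\nu,
\]
and the length $\mu_\nu\ell_\nu\ge1$.

To scale back, note that for $\lambda\ge1$ we have
\[
\|w(\lambda\,\cdot)\|_Y\lesssim\lambda^{1-\frac n2}\|w\|_Y,\qquad
\|f(\cdot/\lambda)\|_{Y'}\lesssim\lambda^{1+\frac n2}\|f\|_{Y'} .
\]
The first bound follows by interpolation between $L^p$ and $W^{1,p}$, and
the second is its dual. Hence, if $w\in H^1$ is supported in $B_\nu$ and
\[
e^{\pm h_\nu}Le^{\mp h_\nu}w=F_0+\mu_\nu^{-1}\nabla\cdot F+f,
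\]
then Theorem~\ref{loc} gives
\[
(\ell_\nu\mu_\nu)^{\frac12}\|w\|_Y\lesssim\mu_\nu\|w\|_{L^2}
+\ell_\nu\|(F_0,F)\|_{L^2}+(\ell_\nu\mu_\nu)^{\frac12}\|f\|_{Y'} .
\]
We apply this to $w=\chi_\nu\tilde v$, where $\tilde v=e^{\pm h_\nu}v$. We
have
\[
\begin{split}
e^{\pm h_\nu}L(\chi_\nu v)={}&\chi_\nu e^{\pm h_\nu}(f_1+f_2)
-2\nabla\cdot(\tilde v\nabla\chi_\nu)\\
&+(\Delta\chi_\nu\pm2b\cdot\nabla\chi_\nu)\tilde v .
\end{split}
\]
The last two terms contribute $O(\mu_\nu\ell_\nu^{-1}|\tilde v|)$ to $F$
and $F_0$. Since $|h-h_\nu|\lesssim1$ in $B_\nu$, we conclude that
\begin{equation}\label{pm}
\begin{split}
(\ell_\nu\mu_\nu)^{\frac12}\|\chi_\nu e^{\pm h_\nu}v\|_Y\lesssim{}&
\|\mu e^{\pm h}v\|_{L^2(B_\nu)}+\|\ell e^{\pm h}f_1\|_{L^2(B_\nu)}\\
&+(\ell_\nu\mu_\nu)^{\frac12}\|\chi_\nu e^{\pm h_\nu}f_2\|_{Y'} .
\end{split}
\end{equation}
With the plus sign this is \eqref{cA}.

\medskip
{\bf Part B.} We use the minus sign to remove $f_2$ by duality. Let
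$J^2=\sum\|\omega_\nu f_2\|_{Y'}^2$, which we may assume to be finite. Put
$\omega_\nu^*=(\ell_\nu\mu_\nu)^{-1/2}e^{-h_\nu}\chi_\nu$, so that
$\sum\omega_\nu\omega_\nu^*=1$ in $\Omega$. For $g\in C_0^\infty(\Omega)$
we apply \eqref{pm} to $g$, with the decomposition $Lg=Lg+0$, and divide by
$\ell_\nu\mu_\nu$:
\[
\|\omega_\nu^*g\|_Y\lesssim\|\ell^{-1}e^{-h}g\|_{L^2(B_\nu)}
+\|\mu^{-1}e^{-h}Lg\|_{L^2(B_\nu)} .
\]
Consequently
\[
\begin{split}
|\langle f_2,g\rangle|
&\le\sum_\nu\|\omega_\nu f_2\|_{Y'}\|\omega_\nu^*g\|_Y\\
&\lesssim J\big(\|\ell^{-1}e^{-h}g\|_{L^2(\Omega)}
+\|\mu^{-1}e^{-h}Lg\|_{L^2(\Omega)}\big).
\end{split}
\]
By the Hahn-Banach theorem there are functions $f_0$ and $v_0$ on $\Omega$
such that
\[
f_2=f_0+Lv_0\ \text{ in }\Omega,\qquad
\|\ell e^hf_0\|_{L^2(\Omega)}+\|\mu e^hv_0\|_{L^2(\Omega)}\lesssim J .
\]
Now $L(v-v_0)=f_1+f_0$ in $\Omega$, and Proposition~\ref{l2} applied to
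$v-v_0$ gives \eqref{cB}. \qed

\section{Appendix}

The following fact corresponds to the proposition in the appendix of
\cite{KT}. We prove it by a gliding hump argument, as in the usual proof of
Pitt's theorem.

\begin{lemma}\label{small}
Let $W\in X_{loc}$, let $K\subset\R^n$ be compact and let $\delta>0$. There
is $\alpha>0$ such that $\|Ww\|_{Y'}\le\delta\|w\|_Y$ for all $x\in K$ and
$w\in C_0^\infty(B(x,\alpha))$.
\end{lemma}

\begin{proof}
After a cutoff we may assume that $W\in X$. If the claim fails, there are
$w_j\in C_0^\infty$, with supports shrinking to a point $x_0$, such that
\[
g_j=\langle D\rangle^sw_j,\qquad f_j=\langle D\rangle^{-s}(Ww_j)
\]
satisfy $\|g_j\|_{L^p}=1$ and $\|f_j\|_{L^{p'}}>\delta$. By H\"older's
inequality $w_j\to0$ in $L^1$. Away from the origin the kernel of
$\langle D\rangle^s$ is smooth and rapidly decreasing. Hence $g_j\to0$ in
$L^p$ outside each neighborhood of $x_0$.

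Passing to a subsequence, we find disjoint shells $E_j$ centered at $x_0$
with $\|g_j\|_{L^p(\R^n\setminus E_j)}\le2^{-j}$. Then
$\|\sum_{j\le N}\pm g_j\|_{L^p}\le N^{1/p}+1$ for every choice of signs. As
$p'<2$, the inequalities of Minkowski and Khintchine give
\[
\begin{split}
\delta N^{\frac12}
\le\Big\|\Big(\sum_{j\le N}|f_j|^2\Big)^{\frac12}\Big\|_{L^{p'}}
&\lesssim\max_\pm\Big\|\sum_{j\le N}\pm f_j\Big\|_{L^{p'}}\\
&\le\|W\|_X(N^{\frac1p}+1).
\end{split}
\]
This is impossible for large $N$, because $p>2$.
\end{proof}

\end{document}
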